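\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Hs}{\mathcal H}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddz}{\frac{\dd z}{2i\pi}}
\newcommand{\ddw}{\frac{\dd w}{2i\pi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{The Malgrange Form and Fredholm Determinants\\ on Contours with Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

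\begin{document}
\maketitle

\begin{abstract}
We study matrix Riemann--Hilbert problems of index zero on a finite planar graph, with jumps of class $C^2$ on each edge. We construct by quadratures a trace-class operator of Its--Izergin--Korepin--Slavnov type whose Fredholm determinant $\tau$ vanishes exactly when the problem has no solution. If the vertices carry no monodromy, $\delta\ln\tau$ is the Malgrange form plus an explicit holomorphic one-form. This extends a theorem of Bertola for analytic jumps on a closed curve, and answers his question about contours with intersections. As an application, the tau function of every solution of the first Painlev\'e equation is such a determinant, on the whole complex plane and with no prefactor.
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\C$ be a finite union of smooth, oriented, compact simple arcs (the \emph{edges}), which meet only at their endpoints (the \emph{vertices}) and arrive there along distinct directions. We consider the Riemann--Hilbert problem (RHP)
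\begin{gather}\label{RHP}
\G_+(z;t)=\G_-(z;t)M(z;t),\qquad z\in\Sigma,\qquad \G(\infty)=\one .
\end{gather}
A solution is an invertible matrix function such that $\G-\one$ and $\G^{-1}-\one$ are Cauchy integrals
\[
C[f](z)=\int_\Sigma\frac{f(w)}{w-z}\ddw
\]
of square integrable densities. Let $\A$ be the Banach algebra of functions of class $C^2$ on each closed edge, with no matching condition at the vertices. Our assumptions are these.
\begin{enumerate}\itemsep=0pt
\item The map $t\mapsto M(\cdot\,;t)\in{\rm GL}_n(\A)$ is holomorphic on a domain $\mathcal S\subset\C^d$.
\item At a vertex $v$, let $M_1,\dots,M_m$ be the limits of $M$ on the incident edges in counterclockwise order, the limit being inverted if the edge points towards $v$. The \emph{local monodromy} $\mathcal M_v=M_1\cdots M_m$ has no negative real eigenvalue.
\item The index vanishes: with the principal branch of $\ln\mathcal M_v$,
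\[
\kappa:=\frac1{2i\pi}\Big(\int_\Sigma\dd\ln\det M+\sum_v\tr\ln\mathcal M_v\Big)=0 .
\]
\end{enumerate}
On the unit circle, (2) and (3) say exactly that the Toeplitz operator with symbol $M$ is Fredholm of index zero \cite[Section~2]{BEV}. We say that $M$ has \emph{no monodromy} if $\mathcal M_v=\one$ for all $v$ and $t$. This restricts only the values of $M$ at the vertices. We write $\tr$ for the trace of a matrix and $\Tr$ for that of an operator.

\medskip\noindent{\bf The Malgrange one-form.}
For jumps with no monodromy, Bertola \cite{B10}, following Malgrange \cite{Mal}, attached to \eqref{RHP} the form
\begin{gather}\label{omega}
\omega_M=\int_\Sigma\tr\big(\G_-^{-1}\G_-'\,\delta M M^{-1}\big)\ddz ,
\end{gather}
where the prime is $\dd/\dd z$ and $\delta$ is the differential in $t$. In \cite{B17} he treated an analytic jump on a simple closed curve. He split $M$ into elementary matrices, placed these on disjoint nested curves, and obtained an operator which is ``integrable'' in the sense of Its--Izergin--Korepin--Slavnov \cite{IIKS}. Its Fredholm determinant is nonzero if and only if the RHP is solvable, and its logarithmic differential is $\omega_M$ plus an explicit form \cite[Theorem~2.2, Proposition~2.3]{B17}. When $\Sigma$ has intersections that operator is not even Hilbert--Schmidt. This case is left open in \cite[Section~4]{B17}.

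\medskip\noindent{\bf Other determinants.}
The existence of \emph{some} local determinant with the right zeros is part of analytic Fredholm theory (compare \cite{Mal,Pal}). The difficulty is to write down the operator and the correction to $\omega_M$. Cafasso, Gavrylenko and Lisovyy \cite{CGL} identified many tau functions with Widom's constant \cite{Wid} and extended the latter to disjoint closed curves; their kernel is built from the solution of an auxiliary RHP. Integrable operators have also been studied on planar domains \cite{BGO}, and on disjoint curves in a Riemann surface \cite{BR}. For one contour with intersections, that of the homogeneous Painlev\'e~II equation with generic Stokes data, Desiraju \cite{Des} obtained a determinant by reducing the problem to a line with parabolic cylinder parametrices. An approach through spectral networks is proposed in \cite{HN}. For Painlev\'e~I, the authors of \cite{KRSST} report that they know of no explicit Fredholm determinant.

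\medskip
We prove the following.
\begin{itemize}\itemsep=0pt
\item[--] Under (1)--(3), solvability of \eqref{RHP} is decided by the determinant $\tau$ of a trace-class integrable operator (Theorem~\ref{thmdet}). Intersections, endpoints and local monodromy are allowed, and $M$ need not be analytic in $z$. The kernel is obtained from finitely many Cauchy integrals. A single $\tau$ serves on any given convex open set $U\Subset\mathcal S$.
\item[--] If there is no monodromy, then $\delta\ln\tau=\omega_M+\theta$ with $\theta$ explicit and holomorphic (Theorem~\ref{thmder}). In the setting of \cite{B17}, $\tau$ is the determinant of that paper.
\item[--] For Painlev\'e~I, with arbitrary Stokes data, the construction is global in $t$ and gives the tau function itself (Theorem~\ref{thmPI}).
\end{itemize}

Several ingredients are borrowed. Two-coloured contours, and jumps split into parts that are continuous around the faces of each colour, go back to Beals--Coifman \cite{BC} and Zhou \cite{Zhou}. The use of elementary factors is from \cite{B17}. Determinants of products of Toeplitz operators and their inverses, with one model factor for each discontinuity, are familiar on the circle; see \cite{Wid,BEV} and the references there. What makes these fit together is that, on a graph, each colour makes \emph{one} of the two Hankel operators trace class. This suffices if the factors are taken in the right order.

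\section{Construction of the Fredholm determinants}

{\bf Preparatory step.}
Subdividing edges, and adding edges on which $M=\one$, changes neither the RHP, nor the assumptions, nor $\omega_M$. We first make the graph $2$-connected in this way, so that every face (component of $\mathbb P^1\setminus\Sigma$) is a Jordan domain. Then, just to the left of each edge, we add an arc with the same endpoints and the opposite orientation, keeping all directions at the vertices distinct. Call the thin lenses so created \emph{positive} and the other faces \emph{negative}. From now on we use only the following properties. Every face is a Jordan domain with piecewise smooth boundary and no cusps; every edge has a positive face on its left and a negative face on its right; and $\infty$ lies in a negative face.

Let $\Hs_\pm\subset L^2(\Sigma)$ be the direct sum of the Smirnov classes $E^2(D)$ over the faces $D$ of sign $\pm$, with vanishing at $\infty$ required in the unbounded face. Set $\Pi_\pm f=\pm C[f]_\pm$. We recall some classical facts, for which see \cite{BK} and \cite[Chapters~3 and~10]{Dur}.
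\begin{itemize}\itemsep=0pt
\item[(a)] $\Pi_\pm$ are complementary bounded projections of $L^2(\Sigma)$ onto $\Hs_\pm$, transposed to each other in the pairing $\int_\Sigma fg\,\dd z$. They are bounded on $L^p$ for $1<p<\infty$. The operator $|z-v|^{\beta}\Pi_+|z-v|^{-\beta}$ is bounded on $L^2$ for $|\beta|<\frac12$.
\item[(b)] A product of two $E^2$ functions is in $E^1$. If $\varphi$ is in $E^1$ of every face and $\varphi(\infty)=0$, then $\varphi=C[\varphi_+-\varphi_-]$. An $E^1$ function with boundary values in $L^2$ is in $E^2$.
\item[(c)] In a bounded domain $D$ of the above type, polynomials are dense in $E^2(D)$. A function whose derivative is in $E^2(D)$ is continuous on $\overline D$ and absolutely continuous on $\pa D$, and differentiation commutes with taking its boundary values.
\end{itemize}
Let $\W_\pm$ be the algebra of functions with square integrable derivative on each edge which are continuous along the boundary of each face of sign $\pm$. Put $\A_\pm=\A\cap\W_\pm$. If $f$ is in $\W_+$ or in $\W_-$, integration by parts around the faces produces no boundary terms, so $C[f]'=C[f']$. By (c),
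\begin{gather}\label{calc}
\Pi_+f\in\W_+,\qquad \Pi_-f\in\W_-,\qquad (\Pi_\pm f)'=\Pi_\pm f' .
\end{gather}
Since $\Pi_++\Pi_-=\Id$, it follows that $\Pi_\mp\W_\pm\subset\W_+\cap\W_-$.

\subsection{Toeplitz and Hankel operators}

For a bounded matrix function $X$ let $T(X)=\Pi_+X$, acting on columns with entries in $\Hs_+$. The first lemma is the classical link with factorization (see \cite{CG}); we include a proof for our contours.

\begin{Lemma}\label{lemT}
Let $X\in{\rm GL}_n(\A)$. If $T(X)$ is invertible, the RHP with jump $X$ has a solution $\G$, and
\begin{gather}\label{Tinv}
T(X)^{-1}\Pi_+\varphi=\G_+^{-1}\,C[\G_-\varphi]_+,\qquad\varphi\in L^2 .
\end{gather}
Conversely, if a solution exists, it is unique and $T(X)$ is injective. If moreover the right side of \eqref{Tinv} is bounded on $L^2$, then $T(X)$ is invertible.
\end{Lemma}

\begin{proof}
Let $T(X)$ be invertible and put $\Phi_+=T(X)^{-1}\one$. Then $\Phi_-:=X\Phi_+\in\one+\Hs_-$. The transpose of $T(X)$ is $\psi\mapsto\Pi_-(\psi X)$ on rows in $\Hs_-$. It is invertible, so there is $\G_-\in\one+\Hs_-$ with $\G_+:=\G_-X\in\Hs_+$. The product $\G\Phi$ has no jump and equals $\one$ by (b). Thus $\G$ is a solution.

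Now let $\G$ be any solution. Uniqueness follows from (b). If $T(X)\psi=\Pi_+\varphi$, then $X\psi=\varphi+h$ with $h\in\Hs_-$, so $\G_+\psi-\G_-h=\G_-\varphi$. By (b), $\G_+\psi=C[\G_-\varphi]_+$. This gives injectivity and \eqref{Tinv}.

Finally, assume the right side of \eqref{Tinv} is bounded, and call $\psi$ its value on some $\varphi\in L^\infty$. The $E^1$ function $\G^{-1}C[\G_-\varphi]$ has boundary values $\psi$ and $X\psi-\varphi$, both in $L^2$. They therefore lie in $\Hs_+$ and $\Hs_-$, and $T(X)\psi=\Pi_+\varphi$. By density, $T(X)$ is surjective.
\end{proof}

The next lemma is where the intersections are dealt with.

\begin{Lemma}\label{lemH}
If $a\in\A_\pm$, then $\Pi_\mp a\Pi_\pm$ is trace class, with trace norm at most a constant times $\|a\|_\A$. Its range is contained in $\W_+\cap\W_-$.
\end{Lemma}

\begin{proof}
Every edge borders exactly one face $D$ of sign $\pm$. Orient $\pa D$ as the boundary of $D$ and define
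\[
(H_a\varphi)(z)=\int_{\pa D}k(z,w)\varphi(w)\ddw,\qquad z\in\pa D,\qquad k(z,w)=\frac{a(w)-a(z)}{w-z}.
\]
For $\varphi\in\Hs_\pm$, the function $a\varphi+H_a\varphi$ is, on each $\pa D$, the boundary value from $D$ of the Cauchy integral of $a\varphi$ over $\pa D$. So it lies in $\Hs_\pm$, and
\begin{gather}\label{Ha}
\Pi_\mp a\Pi_\pm=-\Pi_\mp H_a\Pi_\pm .
\end{gather}
Let $\rho$ be the distance to the set of vertices. We claim that
\begin{gather}\label{kest}
|k(z,w)|\le c\|a\|_\A,\qquad |\pa_zk(z,w)|\le\frac{c\|a\|_\A}{\rho(z)+\rho(w)} .
\end{gather}
The first bound holds because $a$ is continuous on $\pa D$ and $\pa D$ has no cusps. For the second, write $\pa_zk=(k-a'(z))/(w-z)$. This is bounded by Taylor's formula if $z,w$ lie on the same edge. On different edges, $|z-w|$ is at least a constant times $\rho(z)+\rho(w)$.

Parametrize half of an edge by the arclength $s\in[0,l]$ from its vertex, so that $\rho\asymp s$. There,
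\[
(H_a\varphi)(s)=(H_a\varphi)(l)-\int_0^l\big(\mathbf 1_{\sigma>s}\,\sigma^{-1/2}\big)\,\sigma^{1/2}\pa_\sigma(H_a\varphi)(\sigma)\,\dd\sigma .
\]
The first term has rank one. The second is a product of two Hilbert--Schmidt operators, because
\[
\int_0^l\!\!\int_0^l\frac{\mathbf 1_{\sigma>s}}{\sigma}\,\dd s\,\dd\sigma=l,\qquad
\int_0^l\!\!\int_{\pa D}\frac{\sigma\,|\dd w|\,\dd\sigma}{(\sigma+\rho(w))^2}<\infty .
\]
Summing over the half-edges proves the first assertion.

By \eqref{kest} and dominated convergence, $H_a\varphi$ is continuous on each $\pa D$. Its derivative is in $L^2$, since the kernel $1/(s+\sigma)$ defines a bounded operator on $L^2(0,\infty)$. So $H_a\varphi\in\W_\pm$, and the second assertion follows from \eqref{Ha} and \eqref{calc}.
\end{proof}

Write $\equiv$ for equality modulo trace-class operators. From
\begin{gather}\label{semi}
T(XY)-T(X)T(Y)=\Pi_+X\Pi_-Y\Pi_+
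\end{gather}
we obtain, for bounded $X$ and $Y$,
\begin{gather}\label{mult}
T(XY)\equiv T(X)T(Y)\quad\text{if $X$ has entries in $\A_-$ or $Y$ has entries in $\A_+$.}
\end{gather}

\subsection{Factorization of the jump}

At each vertex $v$ the edges are alternately incoming and outgoing. Choose an outgoing edge $e_v$ and a function $\psi_v\in\A$ which is supported in the first third of $e_v$ and equals $1$ on $e_v$ near $v$. We use factors $F=\exp(a\Lambda)$, with $a$ a scalar function and $\Lambda$ a matrix independent of $z$, of three kinds:
\begin{itemize}\itemsep=0pt
\item[--] kinds $(-)$ and $(+)$: $a\in\A_-$, respectively $a\in\A_+$, is holomorphic in $t$, and $\Lambda$ is constant;
\item[--] kind $(0)$: $a=\psi_v$, and $\Lambda$ is holomorphic in $t$ with spectrum in the strip $|\operatorname{Im}\lambda|<\pi$.
\end{itemize}
A factor of kind $(\pm)$ is \emph{elementary} if $\Lambda$ is nilpotent of rank one, so that $F=\one+a\Lambda$. We call
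\begin{gather}\label{fact}
M=F_1\cdots F_R,\qquad F_\nu=\exp(a_\nu\Lambda_\nu),
\end{gather}
an \emph{admissible factorization} if the factors of kind $(-)$ come first, then those of kind $(0)$ (at most one per vertex), and then those of kind $(+)$.

\begin{Lemma}\label{lemab}
For a factor $F$ of any of the three kinds, $T(F)$ is invertible, and the RHP with jump $F$ is solved by $\exp(C[a]\Lambda)$.
\end{Lemma}

\begin{proof}
The jump relation is clear. For kinds $(\pm)$, $C[a]$ is bounded by \eqref{calc}, and Lemma~\ref{lemT} applies. For kind $(0)$, $C[\psi_v]$ is bounded away from $v$ and equals $-\frac1{2i\pi}\ln|z-v|+O(1)$ near $v$. Hence $\exp(\pm C[\psi_v]\Lambda)=O(|z-v|^{-\beta})$ for some $\beta<\frac12$, and we have a solution. If $\Lambda=\lambda$ is a number, its modulus on $\Sigma$ is comparable to $|z-v|^{-\operatorname{Im}\lambda/2\pi}$, so $T({\rm e}^{\lambda\psi_v})$ is invertible by (a) and Lemma~\ref{lemT}. In general, in a basis where $\Lambda$ is triangular, $T(F)$ is triangular with such operators on the diagonal.
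\end{proof}

\begin{Lemma}\label{lemfact}
An admissible factorization exists on every convex open set $U\Subset\mathcal S$. If $M$ has no monodromy, no factor of kind $(0)$ is needed. If also $\det M=1$, all factors can be taken elementary. If, further, $M$ is independent of $t$ and equals $\one$ near certain vertices, all $a_\nu$ can be taken to vanish near those vertices.
\end{Lemma}

\begin{proof}
\emph{Step 1: contractible symbols.}
Rank-one nilpotents span $\mathfrak{sl}_n$. Choose a basis $E_1,\dots,E_{n^2}$ of $\mathfrak{gl}_n$ consisting of such matrices and of $\one$. Then $x\mapsto\prod_j\exp(x_jE_j)$ gives holomorphic coordinates near $\one\in{\rm GL}_n(\C)$. In these coordinates ${\rm SL}_n(\C)$ is given by the vanishing of the coefficient of $\one$.

Let $\mathcal B$ be $\C$, $\A_+$ or $\A_-$. Let $X(t)$ be holomorphic near $\overline U$, with values in the identity component of ${\rm GL}_n(\mathcal B)$. Fix $t_0\in U$, join $\one$ to $X(t_0)$ by a path, and continue along $s\mapsto X(t_0+s(t-t_0))$. A fine subdivision of this path writes $X(t)$ as a finite product of matrices which are holomorphic in $t$ and uniformly close to $\one$. Applying the coordinates pointwise, we write $X$ as a product of factors $\exp(aE_j)$ with $a\in\mathcal B$ holomorphic in $t$.

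An element of ${\rm GL}_n(\A_\pm)$ is a collection of piecewise $C^2$ loops, one for each face of sign $\pm$. Since ${\rm SL}_n(\C)$ is simply connected, it lies in the identity component if the determinant of each loop has winding number zero.

\emph{Step 2: the vertices.}
Number the edges at $v$ counterclockwise, starting from $e_1=e_v$, and let $M_j$ be as in assumption (2). To the corner between $e_j$ and $e_{j+1}$ assign the matrix $P=M_2\cdots M_j$, with $P=\one$ for $j=1$. Let $\Lambda_v$ be the principal logarithm of $M_2\cdots M_mM_1$, a conjugate of $\mathcal M_v$, and put $Z=\prod_v\exp(\psi_v\Lambda_v)$. If $c_\pm$ are the corners on the two sides of an edge at $v$, the limits along that edge satisfy
\[
M(v)=P_{c_-}^{-1}Z(v)P_{c_+}.
\]
For each corner $c$ of a positive face, use Step 1 to write $P_c(t)=\prod_k\exp(x_k(t)E_{j_k})$. Take $\chi_c\in\A_+$ supported near the vertex on the two edges of $c$, and equal to $1$ at the vertex. Let $B\in{\rm GL}_n(\A_+)$ be the product over all such $c$ of $\prod_k\exp(\chi_cx_kE_{j_k})$. Then $A:=MB^{-1}Z^{-1}$ tends to $P_c^{-1}$ along both edges of any negative corner $c$. Thus
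\[
M=AZB,\qquad A\in{\rm GL}_n(\A_-),\qquad B\in{\rm GL}_n(\A_+).
\]

\emph{Step 3: winding numbers.}
To a negative (positive) face attach the winding number of $\det A$ (of $\det B$) along its boundary, oriented as $\Sigma$. Since $\int_\Sigma\dd\psi_v=-1$, these integers add up to $\kappa=0$. Let $W=\diag({\rm e}^{2i\pi h},1,\dots,1)$ on one edge, where $h$ rises smoothly from $0$ to $1$ within the middle third, and $W=\one$ elsewhere. It commutes with $Z$. Replacing $(A,B)$ by $(AW^{\mp1},W^{\pm1}B)$ moves one unit between the two faces adjacent to that edge. The dual graph is connected, so all the integers can be made zero. Now apply Step 1 to $A$ and $B$.

\emph{Step 4: the special cases.}
Without monodromy, $Z=\one$. If also $\det M=1$, all of the above takes place in ${\rm SL}_n$, and Step 3 is not needed. In the last case $P_c=\one$ at the vertices in question, and we take $A=B=\one$ near them. The loops can be contracted in ${\rm SL}_n(\C)$ while staying equal to $\one$ near these vertices, and the coordinates of $\one$ are zero.
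\end{proof}

\subsection{The determinant}

Fix an admissible factorization \eqref{fact} on an open set $U\subset\mathcal S$, and define
\begin{gather}\label{defK}
Q=T(F_1)\cdots T(F_R),\qquad K=\big(\Id-Q^{-1}T(M)\big)\Pi_+\quad\text{on }L^2(\Sigma)\otimes\C^n .
\end{gather}
No equation has to be solved to write down $K$. Put $\G_\nu=\exp(C[a_\nu]\Lambda_\nu)$. By \eqref{Tinv}, the operator $J_\nu=T(F_\nu)^{-1}\Pi_+$ and its transpose, which acts on rows, are
\[
J_\nu[\varphi]=\G_{\nu,+}^{-1}\Pi_+[\G_{\nu,-}\varphi],\qquad J_\nu^{\rm t}[\psi]=\Pi_-\big[\psi\G_{\nu,+}^{-1}\big]\G_{\nu,-}.
\]
Define $n\times n$ matrix functions by $f_0=J_R\cdots J_1[M]$, $g_0=\one$ and
\[
f_\nu=J_R\cdots J_{\nu+1}\big[\G_{\nu,+}^{-1}\big],\qquad
g_\nu=\Pi_-\Big[\big(J_1^{\rm t}\cdots J^{\rm t}_{\nu-1}[\G_{\nu,-}]\big)M\Big],\qquad 1\le\nu\le R .
\]

\begin{Theorem}\label{thmdet}
The operator $K$ is trace class and depends holomorphically on $t\in U$ in the trace norm. It is integrable: its kernel with respect to $\dd w$ is
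\begin{gather}\label{kernel}
K(z,w)=\frac{\one-\sum_{\nu=0}^Rf_\nu(z)g_\nu(w)}{2i\pi(w-z)},
\end{gather}
and the numerator vanishes for $z=w$ inside every edge. The RHP \eqref{RHP} has a solution exactly when the holomorphic function $\tau:=\det(\Id-K)$ is nonzero.
\end{Theorem}

\begin{proof}
By \eqref{mult} we may detach from $T(M)$, one at a time, the factors of kind $(-)$ on the left and those of kind $(+)$ on the right. There remains $T(Z)$, where $Z=\prod_vZ_v=\one+\sum_v(Z_v-\one)$ is the product of the factors of kind $(0)$. For $v\ne v'$ the supports of $\psi_v$ and $\psi_{v'}$ lie in disjoint compact arcs. Between these arcs $\Pi_+$ has a smooth kernel and is trace class. Hence $T(Z_v-\one)T(Z_{v'}-\one)\equiv0$ and $T(Z)\equiv\prod_vT(Z_v)$.

Thus $T(M)\equiv Q$. More precisely, $T(M)-Q$ is a finite sum of products of holomorphic families of bounded operators, and in each product one factor is holomorphic in the trace norm. This proves the first assertion.

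We have $\tau=\det_{\Hs_+}(Q^{-1}T(M))$. If $\tau\ne0$, then $T(M)$ is invertible. If $\tau=0$, then $T(M)$ is not injective. The last assertion follows from Lemma~\ref{lemT}.

To find the kernel, write $K=\Pi_+-J_R\cdots J_1M\Pi_+$ and commute with multiplication by $z$:
\[
[\Pi_+,z]\varphi=\int_\Sigma\varphi\ddw,\qquad [J_\nu,z]\varphi=\G_{\nu,+}^{-1}\int_\Sigma\G_{\nu,-}\varphi\ddw .
\]
By the Leibniz rule, $[K,z]$ has kernel $(\one-\sum f_\nu(z)g_\nu(w))/2i\pi$. On the other hand $K$ has a square integrable kernel, and that of $[K,z]$ is $(w-z)K(z,w)$. This proves \eqref{kernel}. Cauchy integrals preserve local H\"older continuity, so $f_\nu$ and $g_\nu$ are continuous inside the edges. Square integrability of \eqref{kernel} then forces the numerator to vanish on the diagonal.
\end{proof}

\section{The logarithmic differential}

In this section $M$ has no monodromy and \eqref{fact} has no factor of kind $(0)$. Thus
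\begin{gather}\label{AB}
M=AB,\qquad A\in{\rm GL}_n(\A_-),\qquad B\in{\rm GL}_n(\A_+).
\end{gather}
We first check that \eqref{omega} makes sense for our jumps.

\begin{Lemma}\label{lemreg}
If $\G$ solves the RHP with a jump of the form \eqref{AB}, then $\G_\pm$ and $\G_\pm^{-1}$ have entries in $\W_\pm$. In particular $\G$ and $\G^{-1}$ are bounded, and \eqref{omega} converges absolutely.
\end{Lemma}

\begin{proof}
Put $\mu=\G_-A=\G_+B^{-1}$. By Lemma~\ref{lemH} and \eqref{calc}, both $\Pi_-\mu=\Pi_-(\G_+B^{-1})$ and $\Pi_+\mu=\Pi_+A+\Pi_+((\G_--\one)A)$ have entries in $\W_+\cap\W_-$. Hence so does $\mu$, and the claim follows for $\G_+=\mu B$ and $\G_-=\mu A^{-1}$. For the inverses, argue in the same way with $A^{-1}\G_-^{-1}=B\G_+^{-1}$.
\end{proof}

\subsection{Trace formulas}

\begin{Lemma}\label{lemtr}
Let $u\in\W_\pm$, and let $h$ be a bounded function such that $\Pi_\mp h\Pi_\pm$ is trace class. Then
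\[
\Tr\big(\Pi_\pm u\Pi_\mp h\Pi_\pm\big)=\pm\int_\Sigma(\Pi_\pm u)'\,h\ddz .
\]
\end{Lemma}

\begin{proof}
The function $\Pi_\mp u$ is bounded and analytic in the faces of sign $\mp$. It preserves $\Hs_\mp$, so it contributes to neither side, and we may assume $u\in\Hs_\pm\cap\W_\pm$. Both sides are continuous in the norm $\|u\|_\infty+\|u'\|_2$. By (c), applied to the derivative, we may assume that $u$ is a polynomial in each face $D$ of sign $\pm$. In the unbounded face we use polynomials in $1/(z-z_0)$, with $z_0\notin\overline D$.

On $\Hs_\pm$ the operator is $\varphi\mapsto\Pi_\pm(uh\varphi)-u\Pi_\pm(h\varphi)$. Its diagonal block for the face $D$ is
\[
\varphi\mapsto\int_{\pa D}\frac{u(w)-u(z)}{w-z}h(w)\varphi(w)\ddw .
\]
This has finite rank and trace $\int_{\pa D}u'h\ddz$. Sum over $D$, noting that $\pa D$ is oriented as $\pm\Sigma$.
\end{proof}

The first formula below is a version for graphs of the Helton--Howe formula \cite{HH}.

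\begin{Lemma}\label{lemconj}
Let $\mathcal B$ be either $\A_+$ or $\A_-$. For $a,b\in\mathcal B$,
\begin{gather}\label{HH}
\Tr\,[T(a),T(b)]=\int_\Sigma a\,b'\ddz .
\end{gather}
Let $L\in{\rm GL}_n(\mathcal B)$, let $X$ have entries in $\mathcal B$, and let $V\equiv T(L)$ be invertible. Then
\begin{gather}\label{conj}
\Tr\big(V^{-1}T(X)V-T(L^{-1}XL)\big)=\int_\Sigma\tr\big(L'L^{-1}X\big)\ddz .
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{semi}, $[T(a),T(b)]=\Pi_+b\Pi_-a\Pi_+-\Pi_+a\Pi_-b\Pi_+$. For $\mathcal B=\A_\pm$, Lemma~\ref{lemtr} (after a cyclic permutation when the sign is $-$) gives the trace
\[
\int_\Sigma\big((\Pi_\pm b)'a-(\Pi_\pm a)'b\big)\ddz=\int_\Sigma\big(a\,\Pi_\pm b'+(\Pi_\pm a)\,b'\big)\ddz=\int_\Sigma a\,b'\ddz .
\]
Here we integrated by parts in $\W_\pm$ and then transposed $\Pi_\pm$.

By \eqref{mult}, $V^{-1}\equiv T(L^{-1})$ and $T(X)V\equiv T(XL)$, and the operator in \eqref{conj} is trace class. View it as an $n\times n$ matrix of operators. Since $T(\tr X)=\sum_{j,k}(T(X)V)_{kj}(V^{-1})_{jk}$, the sum of its diagonal entries is
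\[
\sum_{j,k}\big[(V^{-1})_{jk},(T(X)V)_{kj}\big].
\]
The trace of a commutator is unchanged by trace-class perturbations of its arguments. So \eqref{HH} gives $\int_\Sigma\tr(L^{-1}(XL)')\ddz$. This is \eqref{conj}, because $\int_\Sigma\tr X'\,\dd z=0$.
\end{proof}

\begin{Lemma}\label{lemMal}
Let $M$ be as in \eqref{AB}, with $T(M)$ invertible. If $Y$ has entries in $\A_-$, then
\begin{gather}\label{Mminus}
\Tr\big(T(YM)T(M)^{-1}-T(Y)\big)=\int_\Sigma\tr\big(\G_-^{-1}\G_-'Y\big)\ddz .
\end{gather}
If $Y$ has entries in $\A_+$, then
\begin{gather}\label{Mplus}
\Tr\big(T(M)^{-1}T(MY)-T(Y)\big)=\int_\Sigma\tr\big(\G_+^{-1}\G_+'Y\big)\ddz .
\end{gather}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lemreg}, multiplication by $\G_\pm$ is an automorphism of $\Hs_\pm$. By \eqref{Tinv}, the first operator is
\[
\Pi_+Y\G_-^{-1}\Pi_+\G_-\Pi_+-\Pi_+Y\Pi_+=-\big(\Pi_+Y\G_-^{-1}\Pi_-\big)\big(\Pi_-\G_-\Pi_+\big).
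\]
The first bracket equals $(\Pi_+Y\Pi_-)\G_-^{-1}\Pi_-$, which is trace class by Lemma~\ref{lemH}. Exchange the brackets and apply Lemma~\ref{lemtr} entrywise, with $u=\G_-$ and $h=Y\G_-^{-1}$.

The second operator is $\G_+^{-1}\Pi_+\G_+Y\Pi_+-\Pi_+Y\Pi_+=\G_+^{-1}\Pi_+\G_+\Pi_-Y\Pi_+$. It is conjugate on $\Hs_+$ to $\Pi_+\G_+\Pi_-Y\G_+^{-1}\Pi_+$. Apply Lemma~\ref{lemtr} with $u=\G_+$ and $h=Y\G_+^{-1}$.
\end{proof}

\subsection{Comparison with the Malgrange form}

Put $G_\nu=F_1\cdots F_\nu$ and $\Theta_\nu=\G_-G_\nu$, so that $\Theta_0=\G_-$ and $\Theta_R=\G_+$.

\begin{Theorem}\label{thmder}
Suppose that \eqref{fact} has no factor of kind $(0)$. Wherever $\tau\neq0$ we have $\delta\ln\tau=\omega_M+\theta$, where
\begin{gather}\label{theta}
\theta=\sum_{\nu=1}^R\int_\Sigma\Big(\tr\big(G_{\nu-1}^{-1}G_{\nu-1}'\Lambda_\nu\big)+\tr\big(\Lambda_\nu^2\big)\,\Pi_-a_\nu'\Big)\delta a_\nu\ddz
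\end{gather}
is holomorphic on all of $U$. If all factors are elementary, the second term is absent and
\begin{gather}\label{elem}
\delta\ln\tau=\sum_{\nu=1}^R\int_\Sigma\tr\big(\Theta_{\nu-1}^{-1}\Theta_{\nu-1}'\,\delta F_\nu F_\nu^{-1}\big)\ddz .
\end{gather}
\end{Theorem}

\begin{proof}
Give each factor its own copy of the parameter $t$. The product is still of the form \eqref{AB}. By the chain rule, it is enough to treat a derivative $\pa$ acting on a single factor $F=F_\nu$. Put $\xi=\pa a_\nu\,\Lambda_\nu$, so that $\pa F=\xi F=F\xi$, and write $T=T(M)$. We claim that
\begin{gather}\label{one}
\pa\ln\tau=\int_\Sigma\tr\Big(\big(\Theta_{\nu-1}^{-1}\Theta_{\nu-1}'-\G_{\nu,-}^{-1}\G_{\nu,-}'\big)\xi\Big)\ddz .
\end{gather}
Jacobi's formula for $\tau=\det(Q^{-1}T)=\det(TQ^{-1})$, followed by conjugation with $Q^{\pm1}$, gives
\begin{gather}\label{Jac}
\pa\ln\tau=\Tr\big(\pa T\,T^{-1}-\pa Q\,Q^{-1}\big)=\Tr\big(T^{-1}\pa T-Q^{-1}\pa Q\big).
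\end{gather}

Let $F$ be of kind $(-)$. Put $G=G_{\nu-1}$, $V=T(F_1)\cdots T(F_{\nu-1})\equiv T(G)$ and $Y=G\xi G^{-1}$. The symbols $G$, $\xi$, $Y$ have entries in $\A_-$, and $\pa M=YM$. The first operator in \eqref{Jac} equals
\[
\big(T(YM)T^{-1}-T(Y)\big)-V\big(T(\xi F)T(F)^{-1}-T(\xi)\big)V^{-1}-\big(VT(\xi)V^{-1}-T(Y)\big).
\]
Each of the three terms is trace class. Apply \eqref{Mminus} to $M$ and to $F$, and \eqref{conj} with $(V^{-1},G^{-1})$ in place of $(V,L)$. We get
\[
\pa\ln\tau=\int_\Sigma\tr\Big(\big(G^{-1}\G_-^{-1}\G_-'G-\G_{\nu,-}^{-1}\G_{\nu,-}'+G^{-1}G'\big)\xi\Big)\ddz ,
\]
which is \eqref{one}.

Let $F$ be of kind $(+)$. Put $L=F_{\nu+1}\cdots F_R$, $V=T(F_{\nu+1})\cdots T(F_R)\equiv T(L)$ and $Y=L^{-1}\xi L$. Now the symbols have entries in $\A_+$, and $\pa M=MY$. The second operator in \eqref{Jac} equals
\[
\big(T^{-1}T(MY)-T(Y)\big)-V^{-1}\big(T(F)^{-1}T(F\xi)-T(\xi)\big)V-\big(V^{-1}T(\xi)V-T(Y)\big).
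\]
By \eqref{Mplus}, \eqref{conj} and $\Theta_\nu=\G_+L^{-1}$, its trace is
\[
\int_\Sigma\tr\Big(\big(\Theta_\nu^{-1}\Theta_\nu'-\G_{\nu,+}^{-1}\G_{\nu,+}'\big)\xi\Big)\ddz .
\]
This is again \eqref{one}, because $\Theta_\nu=\Theta_{\nu-1}F$, $\G_{\nu,+}=\G_{\nu,-}F$ and $F$ commutes with $\xi$.

Finally, $\G_{\nu,-}^{-1}\G_{\nu,-}'=-(\Pi_-a_\nu')\Lambda_\nu$ and $\sum_\nu\delta a_\nu\,G_{\nu-1}\Lambda_\nu G_{\nu-1}^{-1}=\delta MM^{-1}$. Summing \eqref{one} over $\nu$ gives both formulas.
\end{proof}

\begin{Remark}
Two admissible factorizations on the same contour give determinants related by $\tau=\det(Q^{-1}\widetilde Q)\,\widetilde\tau$, and the first factor is holomorphic and nowhere zero. So the determinants form a section of a line bundle on $\mathcal S$. If the RHP is solvable for some $t$, Theorem~\ref{thmder} shows that $\omega_M$ has logarithmic poles, with residues equal to the orders of vanishing of this section.
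\end{Remark}

\begin{Remark}
Let $\Sigma$ be a Jordan curve, with its interior as the only positive face, and take the elementary factorization of \cite{B17}. Then \eqref{elem} is the formula of \cite[Proposition~2.3]{B17}. Replace every $a_\nu$ by $sa_\nu$. Our determinant and that of \cite{B17} become entire functions of $s$ with the same logarithmic derivative, both equal to $1$ at $s=0$. Hence they coincide.
\end{Remark}

\section{The Painlev\'e I case}

We now allow $\Sigma$ to pass through $\infty$. A M\"obius map brings us back to the previous setting, and smoothness refers to the new coordinate. Changing the normalization point multiplies $\G$ on the left by a constant, which does not affect $\G^{-1}\G'\,\dd z$.

\subsection{Deformations by conjugation}

For the following deformations, adding one row and one column makes the construction global. Let $\mathcal Z$ be a set of vertices, and let $\gamma\colon(\mathbb P^1\setminus\mathcal Z)\times\mathcal S\to{\rm GL}_n(\C)$ be holomorphic. Suppose that $M=\gamma M_0\gamma^{-1}$, where:
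\begin{itemize}\itemsep=0pt
\item[--] $M_0$ is independent of $t$ and has determinant $1$. Away from $\mathcal Z$ it is $C^2$ on each edge and has no monodromy.
\item[--] Near each point of $\mathcal Z$, on each incident edge, $M_0$ is a finite product $\prod_j(\one+p_jq_j)$. The columns $p_j(z)$ and the rows $q_j(z)$ are independent of $t$ and satisfy $q_jp_j=0$. The functions $\gamma p_j$ and $q_j\gamma^{-1}$ are $C^2$ up to that point, vanish there, and are holomorphic in $t$ in the $C^2$ norm.
\end{itemize}

\begin{Proposition}\label{propconj}
The jump $\diag(M,1)$ has an admissible factorization into elementary factors on the whole of $\mathcal S$. Its determinant $\tau$ is nonzero exactly where the RHP for $M$ is solvable, and there
\begin{gather}\label{dress}
\delta\ln\tau=\int_\Sigma\tr\Big(\big(\G_-^{-1}\G_-'-\G_+^{-1}\G_+'\big)\,\delta\gamma\,\gamma^{-1}\Big)\ddz .
\end{gather}
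\end{Proposition}

\begin{proof}
Let $\chi$ be a smooth function on the sphere, equal to $1$ near $\mathcal Z$ and supported in small discs around it. Put $M_\chi=\prod_j(\one+\chi^2p_jq_j)$. Then $M_0M_\chi^{-1}$ has no monodromy and equals $\one$ near $\mathcal Z$. By Lemma~\ref{lemfact} it has an admissible factorization $\prod_\nu(\one+a_\nu u_\nu v_\nu)$. Here $u_\nu$ is a constant column, $v_\nu$ is a constant row, $v_\nu u_\nu=0$, and $a_\nu$ is independent of $t$ and vanishes near $\mathcal Z$. Choose a smooth $\chi_0$ on the sphere which vanishes near $\mathcal Z$ and equals $1$ on the supports of the $a_\nu$.

Then $M$ is an ordered product of matrices $\one+pq$ with $qp=0$, where
\[
(p,q)=\big(a_\nu\gamma u_\nu,\ \chi_0v_\nu\gamma^{-1}\big)\qquad\text{or}\qquad(p,q)=\big(\chi\gamma p_j,\ \chi q_j\gamma^{-1}\big).
\]
Pairs of the second type, extended by zero to the other edges, vanish at all vertices. So the first pairs in the product have entries in $\A_-$, and all the later ones have entries in $\A_+$. Now use the commutator identity, standard in algebraic $K$-theory,
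\[
\begin{bmatrix}\one+pq&0\\0&1\end{bmatrix}=X_pY_qX_{-p}Y_{-q},\qquad
X_p=\begin{bmatrix}\one&p\\0&1\end{bmatrix},\qquad Y_q=\begin{bmatrix}\one&0\\q&1\end{bmatrix},
\]
which holds when $qp=0$. Each $X_p$ or $Y_q$ is a product of $n$ commuting elementary factors. This gives the factorization. The solvability criterion is Theorem~\ref{thmdet}, since the Toeplitz operator of $\diag(M,1)$ is $T(M)\oplus\Id$. The solution of the enlarged problem is $\diag(\G,1)$.

In \eqref{elem} we may treat each $X_{\pm p}$ or $Y_{\pm q}$ as a single factor $F_\nu$, because the nilpotent matrices within one such group have zero products. Put $\widehat\gamma=\diag(\gamma,1)$ and $\Delta=\delta\widehat\gamma\,\widehat\gamma^{-1}$. Each $F_\nu$ is the conjugate by $\widehat\gamma$ of a matrix independent of $t$, so $\delta F_\nu F_\nu^{-1}=\Delta-F_\nu\Delta F_\nu^{-1}$. Therefore
\[
\tr\big(\Theta_{\nu-1}^{-1}\Theta_{\nu-1}'\delta F_\nu F_\nu^{-1}\big)
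=\tr\Big(\big(\Theta_{\nu-1}^{-1}\Theta_{\nu-1}'-\Theta_\nu^{-1}\Theta_\nu'+F_\nu^{-1}F_\nu'\big)\Delta\Big).
\]
The last term contributes nothing, as $F_\nu^{-1}F_\nu'$ is block off-diagonal and $\Delta$ is block diagonal. The sum of the integrands telescopes to that of \eqref{dress}.
\end{proof}

\subsection{The tau function}

Let $y$ be any solution of $y_{tt}=6y^2+t$, and let $H=\frac12y_t^2-2y^3-ty$, so that $H_t=-y$. The tau function of $y$ is defined, up to a constant factor, by requiring its logarithmic derivative to be $H$. With $\sigma_3=\diag(1,-1)$, put
\begin{gather*}
\vartheta=\tfrac45z^{5/2}+tz^{1/2},\qquad
N=\frac{z^{\sigma_3/4}}{\sqrt2}\begin{bmatrix}1&-1\\1&1\end{bmatrix},\qquad
E=\begin{bmatrix}0&z\\1&0\end{bmatrix},\\
\gamma=N{\rm e}^{\vartheta\sigma_3}N^{-1}=\exp\big(\big(\tfrac45z^2+t\big)E\big).
\end{gather*}
Note that $\gamma$ is entire in $z$ and $t$. We recall the classical monodromy theory of the equation \cite{FIKN,Kap}, in our normalization. If $t$ is not a pole of $y$, the system
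\[
\Psi'=\begin{bmatrix}-y_t&2z^2+2yz+2y^2+t\\2(z-y)&y_t\end{bmatrix}\Psi
\]
has entire solutions $\Psi_k$, $k\in\mathbb Z$, of determinant $1$, with the following properties.
\begin{itemize}\itemsep=0pt
\item[--] As $z\to\infty$ in the sector $|\arg z-(2k-1)\pi/5|<2\pi/5$,
\[
\Psi_k=N\big(\one-H\sigma_3z^{-1/2}+O(z^{-1})\big){\rm e}^{\vartheta\sigma_3}.
\]
\item[--] The functions $\Psi_kN^{-1}\gamma^{-1}$, each taken in its own sector, depend only on $k$ modulo $5$. They have a common asymptotic series in integer powers of $1/z$, which may be differentiated.
\item[--] $\Psi_{k+1}=\Psi_kS_k$, with Stokes matrices independent of $t$. They are $S_k=\one+s_k\mathbf e_1\mathbf e_2^{\rm t}$ for odd $k$ and $S_k=\one+s_k\mathbf e_2\mathbf e_1^{\rm t}$ for even $k$.
\end{itemize}
Let $\Sigma$ consist of the counterclockwise unit circle and five outgoing rays. For $k=1,\dots,5$ set
\begin{gather}\label{PIjump}
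M=\gamma M_0\gamma^{-1},\qquad
M_0=\begin{cases}NS_kN^{-1},&|z|>1,\quad \arg z=2\pi k/5,\\
N(S_1\cdots S_{k-1})^{-1},&|z|=1,\quad 2\pi(k-1)/5<\arg z<2\pi k/5.\end{cases}
\end{gather}
This jump involves $y$ only through the constants $s_k$.

\begin{Theorem}\label{thmPI}
For every solution $y$ of Painlev\'e~I, Proposition~\ref{propconj} applies to \eqref{PIjump} with $\mathcal S=\C$. The resulting integrable operator $K(t)$ is entire in the trace norm, and
\[
H=\frac{\dd}{\dd t}\ln\det(\Id-K(t)),\qquad y=-\frac{\dd^2}{\dd t^2}\ln\det(\Id-K(t)).
\]
In particular the poles of $y$ are exactly the zeros of the determinant.
\end{Theorem}

\begin{proof}
Suppose $t$ is not a pole. Define $\G=\Psi_1\gamma^{-1}$ in the unit disc, and $\G=\Psi_kN^{-1}\gamma^{-1}$ for $|z|>1$ and $2\pi(k-1)/5<\arg z<2\pi k/5$. This function is bounded, has determinant $1$ and has the jump \eqref{PIjump}. Up to normalization it solves the RHP. It has invertible limits in each corner, so $M_0$ has no monodromy at the five finite vertices.

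Take $\mathcal Z=\{\infty\}$. On the $k$-th ray $M_0=\one+pq$ with $p=s_kN\mathbf e_i$ and $q=\mathbf e_j^{\rm t}N^{-1}$, where $(i,j)=(1,2)$ for odd $k$ and $(2,1)$ for even $k$. Then $qp=0$ and
\[
\gamma p={\rm e}^{-(-1)^k\vartheta}p,\qquad q\gamma^{-1}={\rm e}^{-(-1)^k\vartheta}q .
\]
On this ray $z^{5/2}=(-1)^k|z|^{5/2}$. So both functions and all their derivatives decay faster than any power of $z$, locally uniformly in $t\in\C$. Thus Proposition~\ref{propconj} applies, and $\tau\neq0$ away from the poles of $y$.

We have $\pa_t\gamma\,\gamma^{-1}=E$. Put $\phi=\tr(\G^{-1}\G'E)$. By \eqref{dress} and Cauchy's theorem,
\[
\pa_t\ln\tau=\int_\Sigma(\phi_--\phi_+)\ddz=\lim_{r\to\infty}\oint_{|z|=r}\phi\ddz .
\]
The asymptotics of $\Psi_k$ give
\[
\G=\begin{bmatrix}1&-H\\0&1\end{bmatrix}+O(z^{-1}),\qquad \G_{21}=-\frac Hz+O(z^{-2}).
\]
Hence $\G^{-1}\G'=O(z^{-2})$, and its $(2,1)$ entry is $Hz^{-2}+O(z^{-3})$. So $\phi=H/z+O(z^{-2})$, and the limit equals $H$.
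\end{proof}

\begin{Remark}
The homogeneous Painlev\'e~II problem, as stated in \cite[Section~2]{Des}, is also of this type. There $\gamma=\exp(-i(\frac43z^3+tz)\sigma_3)$, and $M_0$ consists of six constant unitriangular matrices on rays from the origin, with product $\one$. Since $\tr(\sigma_3M^{-1}M')=0$, the right side of \eqref{dress} equals $\omega_M$. So $\delta\ln\tau=\omega_M$, with $\tau$ entire in $t$, for all Stokes data. The formula of \cite{Des} has a simpler kernel, but it requires generic data and contains a correction term.
\end{Remark}

\section{Conclusion}

We end with two comments on the scope of the results.

Theorem~\ref{thmdet} allows local monodromy, but Theorem~\ref{thmder} does not. In the presence of monodromy $\G^{-1}\G'$ grows in general like $1/(z-v)$, and \eqref{omega} itself needs a regularization. We have not treated that. In the isomonodromic problems of \cite{B10} the difficulty does not arise, because the power-like singularities are moved onto small circles.

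The kernel \eqref{kernel} contains cut-off functions and iterated Cauchy integrals, and we have not tried to minimize the number of factors. In Theorem~\ref{thmPI} these choices change the determinant only by a nonzero constant. Whether they can be adapted to the asymptotic analysis of $\tau$ for large $t$ is a question we leave open.

\end{document}
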